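\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{microtype}
\usepackage[top=1in, left=1.5in, right=1.5in, bottom=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\TT}{\mathbb{T}}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\CAlg}{CAlg}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\THH}{THH}
\DeclareMathOperator{\TC}{TC}
\DeclareMathOperator{\fib}{fib}

\title{Adams towers and faithfully flat descent for THH}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
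\maketitle

\begin{abstract}
We give a short proof of Keenan's theorem that topological Hochschild homology and topological cyclic homology satisfy fpqc descent on connective commutative ring spectra. The proof takes place in modules over $\THH(A)$, and needs neither the May filtration nor the earlier theorem for discrete rings.
\end{abstract}

\tableofcontents

\section{Introduction}

Topological Hochschild homology ($\THH$) and topological cyclic homology ($\TC$) give access to algebraic $K$-theory through trace maps, and they can often be computed by passing to a flat cover on which they become simple. For discrete commutative rings, this method rests on the descent theorem of Bhatt--Morrow--Scholze \cite[3.4, 3.5]{BMS2}. Keenan \cite[Theorem 1.1]{keenan} extended that theorem to connective commutative ring spectra. We prove his result directly, in the following slightly stronger form.

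\begin{thm}\label{thm:main}
Let $p$ be a prime, and let $F : \CAlg_{\geq 0} \to \Sp$ be one of the functors
\[ \THH, \quad \THH(-)^{h\TT}, \quad \THH(-)^{hC_p}, \quad \THH(-)_{hC_p}, \quad \THH(-)^{tC_p}, \quad \TC. \]
Then $F$ is a sheaf for the fpqc topology. In fact, $F$ preserves finite products, and
\begin{equation}\label{eq:descent}
F(A) \longrightarrow \varprojlim_{[q] \in \Delta} F\big(B^{\otimes_A (q+1)}\big)
\end{equation}
is an equivalence for every map $A \to B$ in $\CAlg_{\geq 0}$ that is faithfully flat on $\pi_0$.
\end{thm}

The earlier proofs proceed by reduction to other descent theorems. In \cite{BMS2}, one passes from $\THH$ to Hochschild homology, then to exterior powers of the cotangent complex by the Hochschild--Kostant--Rosenberg filtration, and finally invokes Bhatt's descent theorem for these. Keenan uses the May filtration of Angelini-Knoll--Salch \cite{AKS} to reduce to generalized Eilenberg--Mac Lane spectra. He treats these by combining the theorem of \cite{BMS2} with the theorem of Dundas--Rognes on descent along $1$-connected maps \cite{DR}. The published version \cite{keenan-published} of his paper also treats $\mathbb{E}_2$-rings, which we do not consider here.

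We use none of these results. Since $\THH$ preserves pushouts of commutative ring spectra, the problem concerns the \v{C}ech conerve of the single map
\[ R = \THH(A) \longrightarrow S = \THH(B). \]
This map need not be faithfully flat, even when $A \to B$ is: for the Frobenius of $\mathbb{F}_p[t]$ it kills $dt \in \pi_1 R$. But it is faithfully flat on $\pi_0$, and this is all we need to know about it. If $N$ is a module over $\pi_0 R$, then $N \to N \otimes_R S$ is injective on homotopy groups, because it can be continued to $N \otimes_{\pi_0 R} \pi_0 S$. So the maps in the $S$-Adams tower of $N$ vanish on homotopy groups, which gives descent for $N$. The Adams tower of $R \to \pi_0 R$ then builds $R$ out of such modules. The circle acts trivially on $\pi_0$, so the same argument applies to homotopy orbits.

The tools are classical. Adams towers and their relation to completion go back to Bousfield \cite{bousfield}; see \cite[\S 2.1]{MNN} for a modern account. That the fiber of a faithfully flat map gives maps vanishing on homotopy groups is familiar from Mathew's work on descendability \cite[\S 3]{mathew}. Carlsson \cite{carlsson} studies completions along maps of connective ring spectra by reduction to $\pi_0$, and our second tower plays the role that the Postnikov tower of $\THH(\mathbb{Z})$ plays in \cite{BMS2}. The passage from orbits to Tate constructions and $\TC$ is the standard one, as in \cite{BMS2, keenan}. Our contribution is the observation that, over the base $\THH(A)$, these tools already prove the theorem.

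In Section 2, we give a criterion for descent in terms of towers of modules. In Section 3, we apply it to the two towers above. In Section 4, we specialize to $\THH$ and deduce Theorem \ref{thm:main}.

We work with $\infty$-categories as in \cite{HTT, HA}, and with $\THH$ and $\TC$ as in \cite{NS}. We write $\Sp$ for spectra, $\CAlg$ for $\mathbb{E}_\infty$-rings, $\CAlg_{\geq 0}$ for the connective ones, $\TT$ for the circle group, and $\mathcal{C}^{B\TT} = \Fun(B\TT, \mathcal{C})$. A spectrum is $n$-connective if its homotopy groups vanish below degree $n$. A map $A \to B$ in $\CAlg_{\geq 0}$ is faithfully flat if it is so on $\pi_0$ and $\pi_* A \otimes_{\pi_0 A} \pi_0 B \cong \pi_* B$. A functor $\CAlg_{\geq 0} \to \Sp$ is an fpqc sheaf exactly when it preserves finite products and \eqref{eq:descent} is an equivalence for all faithfully flat maps \cite[A.3.3.1, B.6.1.3]{SAG}. Thus the second assertion of Theorem \ref{thm:main} implies the first.

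\section{Towers of modules}

In this section and the next, we fix a map $R \to S$ in $\CAlg_{\geq 0}^{B\TT}$ and a closed subgroup $G \subseteq \TT$, possibly trivial. An \emph{$R$-module} means an object of the stable $\infty$-category $\Mod_R(\Sp^{B\TT})$, and an undecorated $\otimes$ is the tensor product over $R$.

This tensor product is exact in each variable and is computed on underlying non-equivariant modules. Since $R$ is connective, the product of an $m$-connective and an $n$-connective module is $(m+n)$-connective. The homotopy orbit functor $M \mapsto M_{hG}$ from $R$-modules to spectra is exact and, being a colimit, preserves $n$-connectivity.

\begin{defn}
Let $C^\bullet$ be the augmented \v{C}ech conerve of $R \to S$, so that $C^q = S^{\otimes (q+1)}$ for $q \geq -1$ and $C^{-1} = R$. For an $R$-module $M$, put
\[ D(M) = \fib\Big( M_{hG} \longrightarrow \varprojlim_{[q] \in \Delta} (M \otimes C^q)_{hG} \Big). \]
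The functor $D$ is exact. We say that $M$ \emph{satisfies descent} if $D(M) \simeq 0$.
\end{defn}

\begin{lem}\label{lem:split}
For every $R$-module $M$, the module $M \otimes S$ satisfies descent.
\end{lem}

\begin{proof}
The multiplication of $S$ splits the augmented cosimplicial $R$-module $S \otimes C^\bullet$. Every functor preserves splittings, so $(M \otimes S \otimes C^\bullet)_{hG}$ is split as well. It is therefore a limit diagram, by the dual of \cite[6.1.3.16]{HTT}.
\end{proof}

\begin{lem}\label{lem:tower}
Let $\cdots \to M_2 \to M_1 \to M_0$ be a tower of $R$-modules such that:
\begin{enumerate}
\item the cofiber of each map $M_{n+1} \to M_n$ satisfies descent; and
\item for each $q \geq -1$ and $i \in \mathbb{Z}$, the map
\[ \pi_i \big( (M_{n+1} \otimes C^q)_{hG} \big) \longrightarrow \pi_i \big( (M_n \otimes C^q)_{hG} \big) \]
is zero for all sufficiently large $n$.
\end{enumerate}
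Then $M_0$ satisfies descent.
\end{lem}

\begin{proof}
By (1), the maps $D(M_{n+1}) \to D(M_n)$ are equivalences. As limits commute with limits,
\[ D(M_0) \simeq \varprojlim_n D(M_n) \simeq \fib\Big( \varprojlim_n \, (M_n)_{hG} \longrightarrow \varprojlim_{[q] \in \Delta} \varprojlim_n \, (M_n \otimes C^q)_{hG} \Big). \]
A tower of abelian groups whose maps are eventually zero has vanishing $\varprojlim$ and $\varprojlim^1$. So (2) and the Milnor sequence give $\varprojlim_n (M_n \otimes C^q)_{hG} \simeq 0$ for each $q \geq -1$. Both the source and the target of the displayed map therefore vanish.
\end{proof}

\section{Descent for homotopy orbits}

We now assume that $\pi_0 R \to \pi_0 S$ is faithfully flat. We prove descent first for modules over $\pi_0 R$, and then for $R$ itself.

Write $R_0 = \tau_{\leq 0} R$ and $S_0 = \tau_{\leq 0} S$. Truncation gives a commutative square
\begin{equation}\label{eq:square}
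\begin{array}{ccc}
R & \longrightarrow & S \\
\downarrow & & \downarrow \\
R_0 & \longrightarrow & S_0
\end{array}
\end{equation}
in $\CAlg_{\geq 0}^{B\TT}$. Discrete rings form an ordinary category and $B\TT$ is simply connected, so the bottom row is the map $\pi_0 R \to \pi_0 S$ with the trivial action.

An \emph{$R_0$-module} means an object of $\Mod_{R_0}(\Sp^{B\TT})$, which we also view as an $R$-module by restriction. If $N$ is an $R_0$-module and $M$ is any $R$-module, then $N \otimes M \simeq N \otimes_{R_0} (R_0 \otimes M)$ is again an $R_0$-module.

\begin{lem}\label{lem:injective}
For every $R_0$-module $N$, the map $N_{hG} \to (N \otimes S)_{hG}$ is injective on homotopy groups.
\end{lem}

\begin{proof}
The square \eqref{eq:square} factors the unit map $N \to N \otimes_{R_0} S_0$ as
\[ N \longrightarrow N \otimes S \simeq N \otimes_{R_0} (R_0 \otimes S) \longrightarrow N \otimes_{R_0} S_0. \]
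It is enough to show that this composite is injective on $\pi_*$ after taking orbits.

Since the action on $R_0 \to S_0$ is trivial, $N$ is a functor $B\TT \to \Mod_{\pi_0 R}(\Sp)$, and $- \otimes_{R_0} S_0$ is applied pointwise. Extension of scalars commutes with the colimit over $BG$. Hence the map in question is the unit map
\[ N_{hG} \longrightarrow N_{hG} \otimes_{\pi_0 R} \pi_0 S. \]
By flatness, it induces on $\pi_i$ the map $V \to V \otimes_{\pi_0 R} \pi_0 S$ of ordinary modules, where $V = \pi_i(N_{hG})$. This map acquires a retraction after tensoring with $\pi_0 S$, so it is injective by faithful flatness.
\end{proof}

\begin{prop}\label{prop:special}
Every $R_0$-module $N$ satisfies descent.
\end{prop}

\begin{proof}
Let $I = \fib(R \to S)$ and $M_n = N \otimes I^{\otimes n}$. Tensoring $I \to R \to S$ with $M_n$ gives cofiber sequences
\[ M_{n+1} \longrightarrow M_n \longrightarrow M_n \otimes S. \]
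We apply Lemma \ref{lem:tower} to this tower. Condition (1) is Lemma \ref{lem:split}. For (2), tensor with $C^q$ and take orbits to get the cofiber sequence
\[ (M_{n+1} \otimes C^q)_{hG} \longrightarrow (M_n \otimes C^q)_{hG} \longrightarrow (M_n \otimes C^q \otimes S)_{hG}. \]
As $M_n \otimes C^q$ is an $R_0$-module, the second map is injective on homotopy groups by Lemma \ref{lem:injective}. So the first map is zero on homotopy groups.
\end{proof}

\begin{prop}\label{prop:general}
The module $R$ satisfies descent. That is, $R_{hG} \to \varprojlim_{\Delta} (C^\bullet)_{hG}$ is an equivalence.
\end{prop}

\begin{proof}
Let $J = \fib(R \to R_0)$ and $M_n = J^{\otimes n}$, so that $M_0 = R$. There are cofiber sequences
\[ M_{n+1} \longrightarrow M_n \longrightarrow M_n \otimes R_0, \]
and we apply Lemma \ref{lem:tower} again. Condition (1) is Proposition \ref{prop:special}. Since $J$ is $1$-connective and $C^q$ is connective, $(M_n \otimes C^q)_{hG}$ is $n$-connective, which gives (2).
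\end{proof}

\section{Proof of Theorem \ref{thm:main}}

We treat $\THH(-)_{hG}$ first, and obtain the remaining functors from it by limits and cofibers.

By the theorem of McClure--Schw\"anzl--Vogt \cite{MSV}, in the form \cite[IV.2.2]{NS}, the functor $\THH : \CAlg \to \CAlg^{B\TT}$ is left adjoint to the forgetful functor. In particular, it preserves pushouts. The underlying ring of $\THH(A)$ is the tensor of $A$ with the space $S^1$, namely $A \otimes_{A \otimes_{\mathbb{S}} A} A$. If $A$ is connective, this formula shows that $\THH(A)$ is connective and that the natural map $A \to \THH(A)$ is an isomorphism on $\pi_0$.

\begin{lem}\label{lem:products}
The functor $\THH : \CAlg \to \Sp^{B\TT}$ preserves finite products.
\end{lem}

\begin{proof}
We may check this on underlying spectra. The ring $\THH(0)$ is an algebra over the zero ring, so it vanishes.

Next, let $e \in \pi_0 A$ and $E \in \CAlg$. The space $\Map(A[e^{-1}], E)$ is the union of those components of $\Map(A, E)$ on which $e$ becomes invertible. A point of $\Map(\THH(A), E)$ is a free loop in $\Map(A,E)$, and a loop lies in this union exactly when its base point does. Hence $\THH(A[e^{-1}]) \simeq \THH(A)[e^{-1}]$ under $\THH(A)$.

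Now take $A = A_1 \times A_2$ and $e = (1,0)$, so that $A_1 \simeq A[e^{-1}]$ and $A_2 \simeq A[(1-e)^{-1}]$. The map $\THH(A) \to \THH(A_1) \times \THH(A_2)$ becomes
\[ \THH(A) \longrightarrow \THH(A)[e^{-1}] \times \THH(A)[(1-e)^{-1}], \]
which is an isomorphism on homotopy groups because $e$ is idempotent.
\end{proof}

Let $\mathcal{F}$ be the class of functors $F : \CAlg_{\geq 0} \to \Sp$ that preserve finite products and for which \eqref{eq:descent} is an equivalence whenever $\pi_0 A \to \pi_0 B$ is faithfully flat. These conditions ask that certain diagrams be limit diagrams. So $\mathcal{F}$ is closed under limits and shifts, and hence under cofibers.

\begin{prop}\label{prop:orbits}
For every closed subgroup $G \subseteq \TT$, the functor $\THH(-)_{hG}$ lies in $\mathcal{F}$.
\end{prop}

\begin{proof}
It preserves finite products by Lemma \ref{lem:products} and the exactness of $(-)_{hG}$. Let $A \to B$ be a map in $\CAlg_{\geq 0}$ that is faithfully flat on $\pi_0$. Then $R = \THH(A) \to S = \THH(B)$ is a map in $\CAlg_{\geq 0}^{B\TT}$ that is faithfully flat on $\pi_0$. Since $\THH$ preserves pushouts, it carries the augmented \v{C}ech conerve of $A \to B$ to that of $R \to S$. Thus \eqref{eq:descent} is the equivalence of Proposition \ref{prop:general}.
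\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Taking $G = 1$ and $G = C_p$ in Proposition \ref{prop:orbits} shows that $\THH$ and $\THH(-)_{hC_p}$ lie in $\mathcal{F}$. Homotopy fixed points are limits, so $\THH(-)^{h\TT}$ and $\THH(-)^{hC_p}$ lie in $\mathcal{F}$. So does $\THH(-)^{tC_p}$, which is the cofiber of the norm map $\THH(-)_{hC_p} \to \THH(-)^{hC_p}$.

Finally, the formula for mapping spectra of cyclotomic spectra \cite[II.1.5, II.1.8]{NS} gives a natural fiber sequence
\[ \TC(A) \longrightarrow \THH(A)^{h\TT} \longrightarrow \prod_{\ell \text{ prime}} \big( \THH(A)^{tC_\ell} \big)^{h\TT}, \]
where $\TT \cong \TT/C_\ell$ acts on the Tate construction by the residual action. The second and third terms are limits of functors in $\mathcal{F}$, so $\TC$ lies in $\mathcal{F}$.
\end{proof}

\begin{rmk}
Theorem \ref{thm:main} applies to faithfully flat maps of discrete rings, and also to all maps in $\CAlg_{\geq 0}$ that are isomorphisms on $\pi_0$, in particular to $1$-connected maps. Together with Proposition \ref{prop:orbits}, it therefore recovers both of the descent theorems that serve as inputs in \cite[\S 3]{keenan}, in the form used there.
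\end{rmk}

\begin{thebibliography}{99}

\bibitem{BMS2} B. Bhatt, M. Morrow, and P. Scholze. Topological Hochschild homology and integral $p$-adic Hodge theory. \emph{Publ. Math. Inst. Hautes \'Etudes Sci.} 129 (2019), 199--310.

\bibitem{keenan} L. Keenan. The May filtration on THH and faithfully flat descent. arXiv:2004.12600v1, 2020.

\bibitem{AKS} G. Angelini-Knoll and A. Salch. A May-type spectral sequence for higher topological Hochschild homology. \emph{Algebr. Geom. Topol.} 18 (2018), 2593--2660.

\bibitem{DR} B. I. Dundas and J. Rognes. Cubical and cosimplicial descent. \emph{J. Lond. Math. Soc. (2)} 98 (2018), 439--460.

\bibitem{keenan-published} L. Keenan. The May filtration on THH and faithfully flat descent. \emph{J. Pure Appl. Algebra} 229 (2025), 107806.

\bibitem{bousfield} A. K. Bousfield. The localization of spectra with respect to homology. \emph{Topology} 18 (1979), 257--281.

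\bibitem{MNN} A. Mathew, N. Naumann, and J. Noel. Nilpotence and descent in equivariant stable homotopy theory. \emph{Adv. Math.} 305 (2017), 994--1084.

\bibitem{mathew} A. Mathew. The Galois group of a stable homotopy theory. \emph{Adv. Math.} 291 (2016), 403--541.

\bibitem{carlsson} G. Carlsson. Derived completions in stable homotopy theory. \emph{J. Pure Appl. Algebra} 212 (2008), 550--577.

\bibitem{HTT} J. Lurie. \emph{Higher Topos Theory}. Annals of Mathematics Studies 170, Princeton University Press, 2009.

\bibitem{HA} J. Lurie. \emph{Higher Algebra}. 2017.

\bibitem{NS} T. Nikolaus and P. Scholze. On topological cyclic homology. \emph{Acta Math.} 221 (2018), 203--409.

\bibitem{SAG} J. Lurie. \emph{Spectral Algebraic Geometry}. 2018.

\bibitem{MSV} J. McClure, R. Schw\"anzl, and R. Vogt. $THH(R) \cong R \otimes S^1$ for $E_\infty$ ring spectra. \emph{J. Pure Appl. Algebra} 121 (1997), 137--159.

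\end{thebibliography}

\end{document}
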